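# Mimicking counterfactual outcomes without support or Lipschitz conditions, and a sharp Hölder threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lok proved that, in a continuous-time structural nested model, the solution of a backward differential equation has the same conditional laws as the counterfactual outcomes. Her theorem requires a scalar outcome, a common bounded support, densities bounded below, and Lipschitz conditions. We show that a mimicking solution, possibly randomized, exists in every dimension under a single integrability condition.

For scalar outcomes we determine conditions for uniqueness. The equation has almost surely only one solution if the shift function is continuous and locally bounded and the densities are locally bounded. The same holds if the shift function is α-Hölder and the distribution functions are β-Hölder with α+β>1. This threshold is sharp: uniqueness can fail when α+β=1, and when α+β<1 the observed data and the shift function need not determine the counterfactual law. We also treat vanishing densities and moving supports, answering a question of Lok.

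## 1. Previous results

Rescale follow-up to $[0,1]$. Let $\bar Z_t$ be the treatment and covariate history, $Y$ the observed outcome, and $Y^{(t)}$ the outcome had treatment been switched to a baseline regime at time $t$. Write $F_{t,h}$ for the distribution function of $Y^{(t+h)}$ given $\bar Z_t$. The infinitesimal shift function is

$$D_t(y)=\partial_h\big|_{h=0+}\,F_{t,h}^{-1}\circ F_{t,0}(y).\tag{1}$$

Robins [15] conjectured that the solution of

$$X_t=Y-\int_t^1D_u(X_u)\,du,\qquad 0\le t\le1,\tag{2}$$

has the same law as $Y^{(t)}$ given $\bar Z_t$. This property underlies estimation in these models [13]. The discrete-time version is proved in [14].

To my knowledge, the best continuous-time result is Lok's [12, Theorem 7.5]. Put $f_t=\partial_yF_{t,0}$ and $j_t=-\partial_h|_{0+}F_{t,h}$, so that $D=j/f$. She proves the conjecture when consistency holds, $Z$ has finitely many jumps, and:

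- **(L1)** all $F_{t,h}$ have positive continuous densities on one compact support $[y_1,y_2]$, and $f_t\ge\varepsilon>0$ there;
- **(L2)** $F_{t,h}(y)$ is $C^1$ in $(h,y)$, and $f,j$ are continuous in $(t,y)$ between jumps of $Z$;
- **(L3)** $\partial_yF_{t,h}$ and $\partial_hF_{t,h}$ are uniformly bounded;
- **(L4)** $f_t$ and $j_t$ are uniformly Lipschitz in $y$.

Her Theorem 8.4 is the analogue for survival times. In [12, Section 10] she asks whether the support condition can be weakened. This matters because (L1) forces $D_t(y_2)=0$. It therefore excludes nonzero shifts that are constant in $y$, such as the one in her simulation study.

There is related work in probability and analysis. Ambrosio's superposition principle [1, 2] is essentially Theorem 1 below for a trivial filtration, and we use it as a tool. Lacker, Shkolnikov and Zhang [11] allow random coefficients, but in their theorem the law of $X_t$ given the past of the environment equals its law given the entire environment. That fails here, because later covariates are informative about the outcome. The filtered martingale problem [9, 10] represents conditional laws of a process with a prescribed Markov generator, whereas we prescribe no dynamics for $Z$.

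Deterministic uniqueness results include [3, 7] in one dimension and [4] for Sobolev fields. The one-dimensional argument in [7] uses that the distribution function is constant along the flow, which is false when information arrives over time. Uniqueness for typical random Hölder fields is studied in [5]. We assume no particular law for $D$.

## 2. Setting and new results

Let $(\Omega,\mathcal F,P)$ be complete. Let $(\mathcal F_t)_{t\in[0,1]}$ be a filtration in which each $\mathcal F_t$ is generated by the null sets and countably many events. The completed history of any càdlàg process qualifies. The observed data generate $\mathcal O=\mathcal F_1\vee\sigma(Y)$.

The variables $Y$ and $Y^{(t)}$ take values in $\mathbb R^d$. We assume throughout that $\mu_t=\mathcal L(Y^{(t)}\mid\mathcal F_t)$ has a progressively measurable version, and that Lok's consistency condition $\mathcal L(Y\mid\mathcal F_1)=\mu_1$ holds.

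A *field* is a function of $(t,\omega,y)$ that is measurable for the product of the progressive and Borel σ-fields. It is *locally bounded* if, almost surely, it is bounded on $[0,1]\times\{|y|\le R\}$ for every $R$. The bounds may depend on $\omega$.

For an $\mathbb R^d$-valued field $D$, consider the integrability condition

$$E\int_0^1\!\!\int\frac{|D_t(y)|}{1+|y|}\,\mu_t(dy)\,dt<\infty\tag{I}$$

and the model condition

$$E\big[1_A\{\varphi(Y^{(t)})-\varphi(Y^{(s)})\}\big]=E\Big[1_A\int_s^t\mu_u(D_u\cdot\nabla\varphi)\,du\Big],\tag{M}$$

required for all $s\le t$, $A\in\mathcal F_s$ and $\varphi\in C_c^\infty(\mathbb R^d)$. Condition (M) is an integrated form of definition (1), as the next lemma shows.

**Lemma 1.** *Condition (M) holds if (a) holds almost surely for each $t<1$, or if (b) does. In case (a), (I) holds as well.*

*(a) There are $\mathcal F_t\otimes\mathcal B$-measurable maps $T_{t,h}$ pushing $\mu_t$ to $\mathcal L(Y^{(t+h)}\mid\mathcal F_t)$ such that, for $\mu_t$-a.e. $y$,*

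$$|T_{t,h}(y)-y|\le hB_t(y),\qquad h^{-1}(T_{t,h}(y)-y)\to D_t(y)\quad(h\downarrow0),$$

*where $\sup_tE\mu_t(B_t)<\infty$.*

*(b) We have $d=1$ and $|F_{t,h}-F_{t,0}|\le Ch$ for a constant $C$. The derivative $j_t(y)$ exists for a.e. $y$, and $j_t(y)\,dy=D_t(y)\,\mu_t(dy)$.*

*Proof.* For $t\ge s$ let $g(t)=E[1_A\varphi(Y^{(t)})]$. Since $A\in\mathcal F_t$, the increment $g(t+h)-g(t)$ equals, in the two cases,

$$E\big[1_A\,\mu_t(\varphi\circ T_{t,h}-\varphi)\big]\quad\text{and}\quad-E\Big[1_A\int\varphi'\,(F_{t,h}-F_{t,0})\,dy\Big].$$

So $g$ is Lipschitz. By dominated convergence its right derivative is $E[1_A\mu_t(D_t\cdot\nabla\varphi)]$, and integration gives (M). In case (a), the bound $|D_t|\le B_t$ gives (I). ∎

A *mimicking solution* is a continuous process $X$, on an extension of the probability space, that solves (2) almost surely and satisfies $\mathcal L(X_t\mid\mathcal F_t)=\mu_t$ for every $t$. For such a process and every field $G\ge0$,

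$$E\int_0^1G_t(X_t)\,dt=E\int_0^1\mu_t(G_t)\,dt.\tag{3}$$

**Theorem 1 (no regularity, any dimension).** *Assume (I). A mimicking solution exists if and only if (M) holds. It can then be taken to be a function of the observed data and one independent uniform variable.*

*If (M) holds and (2) has almost surely at most one solution, then (2) has almost surely exactly one solution, and that solution is $\mathcal O$-measurable and mimicking.*

Randomization cannot be omitted in general. Take a trivial filtration, a fair sign $\zeta$, $Y^{(t)}=\zeta(1-t)^2$ and $D(y)=-2\operatorname{sgn}(y)|y|^{1/2}$. Then $Y=0$, so $\mathcal O$ is trivial, while $Y^{(0)}$ is random.

For $d=1$ define

$$k_t(x,\varepsilon)=\frac1\varepsilon\int_{|y-x|<\varepsilon}|D_t(y)-D_t(x)|\,\mu_t(dy).$$

**Theorem 2 (uniqueness among all solutions).** *Let $d=1$ and assume (I) and (M). Let $D$ be locally bounded and continuous in $y$. Suppose that $\sup_{\varepsilon\le1}k_t(x,\varepsilon)$ is locally bounded and that, for a.e. $(t,\omega)$, $k_t(x,\varepsilon)\to0$ as $\varepsilon\downarrow0$ for every $x$. Then almost surely (2) has exactly one solution. It is $\mathcal O$-measurable and mimicking.*

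*The conditions on $k$ hold in each of the following cases:*

*(a) the $\mu_t$ have locally bounded densities;*

*(b) $D_t$ is α-Hölder and the distribution function of $\mu_t$ is β-Hölder, locally in $y$ and uniformly in $t$, with $\alpha+\beta>1$.*

The next theorem allows $D=j/f$ to be discontinuous or unbounded near zeros of the density.

**Theorem 3 (vanishing densities).** *Let $d=1$ and assume (I) and (M). Let $w\ge0$ and $q$ be locally bounded fields, continuous in $y$. Suppose that for a.e. $(t,\omega)$, either*

$$\mu_t(dy)\le w_t(y)\,dy\quad\text{and}\quad q_t=w_tD_t\ \ \mu_t\text{-a.e.},$$

*or $D_t\equiv q_t\equiv0$. Then there is exactly one mimicking solution, up to null sets, and it is $\mathcal O$-measurable.*

The second alternative covers the time after death for survival outcomes. Section 5 applies Theorems 2 and 3 in Lok's setting.

**Theorem 4 (sharpness).** *Let $\alpha,\beta\in(0,1)$. There are models as follows, each satisfying (I) and (M), in which $D_t$ is α-Hölder and the conditional distribution functions are β-Hölder, with constants independent of $(t,\omega)$.*

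*(a) If $\alpha+\beta=1$, there is a model in which (2) almost surely has more than one solution, and some $\mathcal O$-measurable solution is not mimicking.*

*(b) If $\alpha+\beta<1$, there are two families $(Y_+^{(t)})$ and $(Y_-^{(t)})$ with the same continuous covariate process $Z$, the same outcome $Y$ and the same bounded $D$, such that*

$$P(Y_+^{(0)}<0)=0<P(Y_-^{(0)}<0).$$

Thus the observed law and $D$ determine the counterfactual laws when $\alpha+\beta>1$, and need not do so when $\alpha+\beta<1$. I do not settle whether they do when $\alpha+\beta=1$.

## 3. Proof of Theorem 1

We use two known results.

**Superposition principle** [1, Theorem 3.4]. Let $(\nu_t)_{t\in[a,a']}$ be a weakly continuous curve of probability measures on $\mathbb R^d$. Let $b$ be Borel with $\int\nu_t(|b_t|)\,dt<\infty$. Suppose that $\nu_t(\varphi)-\nu_s(\varphi)=\int_s^t\nu_u(b_u\cdot\nabla\varphi)\,du$ for all $s\le t$ and $\varphi\in C_c^\infty$. Then some probability measure on the absolutely continuous solutions of $\dot\gamma_t=b_t(\gamma_t)$ has time marginals $\nu_t$.

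**Stable compactness** [8, Chapters 2–3]. Let $X^n$ be random elements of a Polish space, defined on extensions of $\Omega$, with tight laws. Then there is a probability kernel $K$ from $(\Omega,\mathcal O)$ to that space such that, along a subsequence,

$$E\,\Phi(\omega,X^n)\to\iint\Phi(\omega,\gamma)\,K(\omega,d\gamma)\,P(d\omega)\tag{4}$$

for every bounded $\mathcal O\otimes\mathcal B$-measurable $\Phi$ that is continuous in $\gamma$.

If a mimicking solution exists, the chain rule for $\varphi(X_t)$ and (3) give (M). Conversely, assume (M). The construction combines the backward induction of [12, 14] with the limiting argument of [2, Section 8.2]. Stable convergence is used for a similar purpose in [11].

**Step 0: removing the weight.** Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and

$$\Psi(y)=(\log\langle y\rangle,\ y/\langle y\rangle)\in\mathbb R^{1+d},\qquad\Pi(r,z)=e^rz.$$

The map $\Psi$ is smooth and proper, $\Pi\circ\Psi=\mathrm{id}$, and $|\nabla\Psi(y)|\le C/\langle y\rangle$. The outcomes $\Psi(Y^{(t)})$ satisfy (M) with the field $(\nabla\Psi\,D_t)\circ\Pi$, and they satisfy (I) without its denominator.

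A mimicking solution $\tilde X$ for these outcomes lies in the closed set $\Psi(\mathbb R^d)$ at all rational times, hence at all times. By the chain rule, $\Pi(\tilde X)$ is then a mimicking solution of the original problem. So we may assume $D\in L^1(m)$, where

$$m=dt\,P(d\omega)\,\mu_t(\omega,dy)\quad\text{on }[0,1)\times\Omega\times\mathbb R^d.$$

**Step 1: finite information.** For each dyadic $r$, choose events $A_{r,1},A_{r,2},\dots$ generating $\mathcal F_r$ up to null sets. Given $n$, put $t_k=k2^{-n}$ and

$$\mathcal G_{n,k}=\sigma(A_{t_l,i}:\ l\le k,\ i\le n).$$

Let $\mathcal H_n$ be generated by the sets $I\times A\times B$ with $I\subset[t_k,t_{k+1})$ Borel, $A\in\mathcal G_{n,k}$ and $B\subset\mathbb R^d$ Borel. These σ-fields increase with $n$.

Every field agrees $m$-a.e. with a $\bigvee_n\mathcal H_n$-measurable function. By the monotone class theorem, it suffices to check this for $g_t(\omega)1_B(y)$ with $g$ bounded and progressive. On $[t_k,t_{k+1})$, replace $g$ by its average over $[t_{k-1},t_k]$, or by $0$ if $k=0$. That average is $\mathcal F_{t_k}$-measurable, so the resulting processes have the required property. They converge to $g$ in $L^1(dt\,dP)$, which proves the claim.

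By martingale convergence,

$$D^n:=E_m[D\mid\mathcal H_n]\to D\quad\text{in }L^1(m).$$

Let $\mathcal C$ be the class of bounded fields that are continuous in $y$ and $\mathcal H_n$-measurable for some $n$. On each time interval and atom, an $\mathcal H_n$-measurable function is a Borel function of $(t,y)$. Bounded continuous functions are dense in $L^1$ of a finite Borel measure, so $\mathcal C$ is dense in $L^1(m)$.

**Step 2: backward gluing.** Let $A$ be an atom of $\mathcal G_{n,k}$ with $P(A)>0$. On $[t_k,t_{k+1})\times A$ write $D^n_t(\omega,y)=b^A_t(y)$. Put

$$\nu^A_t=\mathcal L(Y^{(t)}\mid A)=E[\mu_t\mid A],\qquad t\in[t_k,t_{k+1}].$$

By (M) and the definition of $D^n$, the pair $(\nu^A,b^A)$ satisfies the equation in the superposition principle. That equation makes $\nu^A$ vaguely continuous, hence weakly continuous. Let $\eta^A$ be the resulting law on paths over $[t_k,t_{k+1}]$.

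Set $X^n_1=Y$. For $k=2^n-1,\dots,0$, use fresh randomness to draw the segment of $X^n$ over $[t_k,t_{k+1}]$ from $\eta^A(\,\cdot\mid\gamma_{t_{k+1}}=X^n_{t_{k+1}})$. Here $A$ is the atom of $\mathcal G_{n,k}$ containing $\omega$.

Suppose $X^n_{t_{k+1}}$ and $Y^{(t_{k+1})}$ have the same law given $\mathcal G_{n,k}$. Then the new segment has law $\eta^A$ given $A$, so

$$\mathcal L(X^n_t\mid\mathcal G_{n,k})=\mathcal L(Y^{(t)}\mid\mathcal G_{n,k}),\qquad t\in[t_k,t_{k+1}].\tag{5}$$

The supposition holds at time $1$ by consistency. It propagates backward because $\mathcal G_{n,k-1}\subset\mathcal G_{n,k}$. Hence (5) holds for all $k$, we have $\dot X^n_t=D^n_t(X^n_t)$, and

$$E\int_0^1G_t(X^n_t)\,dt=\int G\,dm\quad\text{for every }\mathcal H_n\text{-measurable }G\ge0.\tag{6}$$

**Step 3: compactness.** By the de la Vallée-Poussin criterion, there is a nonnegative, increasing, convex, superlinear $\Theta$ with $\int\Theta(|D|)\,dm<\infty$. By (6) and Jensen's inequality,

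$$E\int_0^1\Theta(|\dot X^n_t|)\,dt\le\int\Theta(|D|)\,dm.$$

Since $X^n_1=Y$, Markov's inequality and the Arzelà–Ascoli theorem show that $(X^n)$ is tight in $C([0,1];\mathbb R^d)$. Take $K$ as in (4), and draw $X$ from $K(\omega,\cdot)$ using one independent uniform variable. Applying (4) to $1\wedge|\gamma_1-Y|$ gives $X_1=Y$.

**Step 4: conditional laws.** Let $r<1$ be dyadic and $\varphi\in C_c^\infty$. By (4) and (5),

$$E[1_A\varphi(X_r)]=E[1_A\varphi(Y^{(r)})]$$

for $A\in\sigma(A_{r,1},\dots,A_{r,i})$ and every $i$. The identity therefore holds for all $A\in\mathcal F_r$.

For any $t<1$ and $A\in\mathcal F_t$, let $r\downarrow t$ through dyadics. The left side converges by continuity of $X$, and the right side by (M). Thus $\mathcal L(X_t\mid\mathcal F_t)=\mu_t$. At $t=1$ this is consistency. In particular, (3) holds for $X$.

**Step 5: the equation.** For a field $c$ put

$$\Phi_c(\omega,\gamma)=1\wedge\sup_t\Big|\gamma_t-Y+\int_t^1c_u(\gamma_u)\,du\Big|.\tag{7}$$

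If $c\in\mathcal C$, then $\Phi_c$ is continuous in $\gamma$, and (6) gives $E\Phi_c(X^n)\le\|D^n-c\|_{L^1(m)}$ for large $n$. Hence $E\Phi_c(X)\le\|D-c\|_{L^1(m)}$. By (3), $\int_0^1|D_t(X_t)|\,dt<\infty$ almost surely, and

$$E\Phi_D(X)\le2\|D-c\|_{L^1(m)}.$$

Since $\mathcal C$ is dense, $X$ solves (2).

Finally, for almost every $\omega$ the measure $K(\omega,\cdot)$ is concentrated on solutions of (2). If there is at most one solution, it is a point mass, and $X$ is $\mathcal O$-measurable. ∎

## 4. Proofs of Theorems 2 and 3

A solution of (2) depends on the future, so (3) cannot compare two such solutions directly. We separate them instead by a curve that runs forward in time and is adapted.

**Lemma 2.** *Let $b$ be a scalar field, continuous in $y$ and almost surely bounded. Given $s$ and $a$, there is an adapted solution $\underline\xi$ of $\dot\xi_t=b_t(\xi_t)$, $\xi_s=a$, on $[s,1]$ such that $\underline\xi\le\gamma$ for every solution $\gamma$ with $\gamma_s\ge a$. There is also an adapted solution $\overline\xi$ with both inequalities reversed.*

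*Proof.* This is the classical construction of extremal solutions. The fields

$$b^n_t(y)=\inf_{z\in\mathbb Q}\{b_t(z)+n|y-z|\}$$

are $n$-Lipschitz and bounded by $\sup|b|$. For each $t$ they increase to $b_t$, locally uniformly by Dini's theorem. Picard iteration gives adapted solutions $\xi^n$ for $b^n$, started at $(s,a)$.

By Gronwall's inequality, $\xi^n\le\gamma$ whenever $\dot\gamma_t\ge b^n_t(\gamma_t)$ and $\gamma_s\ge a$. This applies to $\xi^{n+1}$ and to every solution for $b$ starting at or above $a$. By dominated convergence, $\underline\xi=\lim_n\xi^n$ solves the equation for $b$. The construction of $\overline\xi$ is symmetric. ∎

The next lemma is the key estimate. Its smoothing argument is in the spirit of Yamada–Watanabe [16], and $k$ plays the role of a DiPerna–Lions commutator [6]. We set $\operatorname{sgn}0=0$.

**Lemma 3.** *Let $X$ be a scalar mimicking solution. Let $\xi_t=a+\int_s^tv_u\,du$ with $v$ progressive, and let $\sigma\in[s,1]$ be a stopping time. Put*

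$$\Gamma=\limsup_{n\to\infty}\ n\int_s^\sigma\!\!\int_{|y-\xi_t|<1/n}|D_t(y)-v_t|\,\mu_t(dy)\,dt.$$

*Let $H$ be the event that $\operatorname{sgn}(X_t-\xi_t)$ is not constant on $[s,\sigma]$. Then $P(H)\le\eta+P(\Gamma\ge\eta)$ for every $\eta>0$.*

*Proof.* Define

$$G^n_t(y)=n\,1_{\{s\le t\le\sigma\}}1_{\{|y-\xi_t|<1/n\}}|D_t(y)-v_t|,\qquad A^n_t=\int_0^t\mu_u(G^n_u)\,du.$$

Because $\xi$ is adapted, $G^n$ is a field and $A^n$ is progressive. Let $\phi_n(z)=\max(-1,\min(nz,1))$. The chain rule gives, for $t\in[s,\sigma]$,

$$|\phi_n(X_t-\xi_t)-\phi_n(X_s-\xi_s)|\le\int_0^1G^n_u(X_u)\,du.$$

Since $\phi_n\to\operatorname{sgn}$, the lower limit of the right side is at least $1$ on $H$. On $\{\Gamma<\eta\}$ we have $A^n_1\le\eta$ for all large $n$. Fatou's lemma and (3) therefore give

$$\begin{aligned}P(H\cap\{\Gamma<\eta\})&\le\liminf_nE\int_0^11_{\{A^n_t\le\eta\}}G^n_t(X_t)\,dt\\&=\liminf_nE\int_0^11_{\{A^n_t\le\eta\}}\mu_t(G^n_t)\,dt\le\eta.\qquad∎\end{aligned}$$

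Below, $\pi_R$ is the projection onto $[-R,R]$. For a curve $\xi$ started at $(s,a)$ with $|a|<R$, we let $\sigma$ be the first time that $|\xi|=R$, or $1$ if there is none.

**Proof of Theorem 2.** Let $X$ be the mimicking solution from Theorem 1. For rational $s<1$, rational $a$ and integer $R>|a|$, apply Lemma 2 to $b_t=D_t\circ\pi_R$. For either extremal solution $\xi$, dominated convergence gives

$$\Gamma=\limsup_n\int_s^\sigma k_t(\xi_t,1/n)\,dt=0.$$

By Lemma 3, outside a single null set, $\operatorname{sgn}(X-\xi)$ is constant on $[s,\sigma]$ for all these countably many curves.

Fix a sample point outside that set, and suppose that $\gamma\ne X$ also solves (2). Then $\gamma_s\ne X_s$ for some rational $s<1$. Suppose $X_s<\gamma_s$; the other case uses $\overline\xi$. Choose a rational $a\in(X_s,\gamma_s)$ and an integer $R>\max(\|X\|_\infty,\|\gamma\|_\infty)$. Then

$$X_t<\underline\xi_t\le\gamma_t\quad\text{on }[s,\sigma].$$

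Thus $|\underline\xi_\sigma|<R$, so $\sigma=1$. This gives $Y=X_1<\gamma_1=Y$, a contradiction. By Fubini's theorem, (2) has exactly one solution for almost every $\omega$, and the last part of Theorem 1 applies.

In case (a), locally $k_t(x,\varepsilon)\le C\sup_{|y-x|<\varepsilon}|D_t(y)-D_t(x)|$. In case (b), locally $k_t(x,\varepsilon)\le C\varepsilon^{\alpha+\beta-1}$. Both bounds give the conditions on $k$. ∎

**Proof of Theorem 3.** Existence follows from Theorem 1. Fix $s$, $a$ and $R>|a|$. For $\delta>0$, let $\xi$ be an adapted solution from Lemma 2 for

$$b_t=\frac{q_t}{w_t+\delta}\circ\pi_R,$$

and put $v_t=b_t(\xi_t)$. Under either alternative of the hypothesis, for a.e. $t\in[s,\sigma]$,

$$n\int_{|y-\xi_t|<1/n}|D_t(y)-v_t|\,\mu_t(dy)\le n\int_{|y-\xi_t|<1/n}|q_t(y)-v_tw_t(y)|\,dy.$$

For fixed $\omega$ and $\delta$, the right side is bounded in $(t,n)$. It tends to $2|q_t(\xi_t)-v_tw_t(\xi_t)|=2\delta|v_t|$. So the variable $\Gamma=\Gamma_\delta$ of Lemma 3 satisfies

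$$\Gamma_\delta\le2\int_s^\sigma\delta|v_t|\,dt.\tag{8}$$

We claim that $\Gamma_\delta\to0$ almost surely as $\delta\downarrow0$ along a sequence. Fix $\omega$, and let $Q$ bound $|q|$ on $[0,1]\times[-R,R]$. On $[s,\sigma]$ we have

$$\delta|v_t|\le Q,\qquad(\delta v_t)^2\le\delta\,q_t(\xi_t)\,v_t.$$

The map $t\mapsto q_t$ is bounded and measurable into the separable space $C[-R,R]$. Given $\varepsilon>0$, we can therefore choose $\tilde q:[0,1]\to C[-R,R]$, constant on each of finitely many time intervals, with $\int_0^1\|q_t-\tilde q_t\|_\infty\,dt\le\varepsilon$.

On each such interval, $\tilde q_t(\xi_t)v_t$ is the time derivative of a fixed antiderivative of $\tilde q_t$ evaluated at $\xi_t$. Hence $|\int_s^\sigma\tilde q_t(\xi_t)v_t\,dt|\le C(\tilde q,R)$, independently of $\delta$. It follows that

$$\int_s^\sigma(\delta v_t)^2\,dt\le\delta\,C(\tilde q,R)+Q\varepsilon.$$

Let $\delta\to0$ and then $\varepsilon\to0$. With (8) and the Cauchy–Schwarz inequality, this proves the claim.

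Now let $X$ and $X'$ be mimicking solutions on a common extension. Consider the event

$$\{X_s<a<X'_s,\ \|X\|_\infty<R,\ \|X'\|_\infty<R\}.$$

On this event, the signs of $X-\xi$ and $X'-\xi$ cannot both be constant on $[s,\sigma]$. Otherwise $X_\sigma<\xi_\sigma<X'_\sigma$, which forces $\sigma=1$ and contradicts $X_1=X'_1$. By Lemma 3, the event has probability at most $2\eta+2P(\Gamma_\delta\ge\eta)$. Letting $\delta\to0$ and then $\eta\to0$ shows that it is null. Taking all rational $s,a$ and integers $R$, and exchanging $X$ and $X'$, we obtain $X=X'$ almost surely.

Finally, take any two mimicking solutions, with conditional laws $K$ and $K'$ given $\mathcal O$. Conditionally independent draws from $K$ and $K'$ are again mimicking solutions, so they coincide. Therefore $K=K'$ is almost surely a point mass. ∎

## 5. Lok's setting

Let $\mathcal F_t$ be the completed history of $Z$, and let $d=1$.

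**Corollary.** *Suppose that:*

1. *$|F_{t,h}-F_{t,0}|\le Ch$, and $F_{t,0}$ has a density $f_t\le C$.*
2. *The derivative $j_t$ exists a.e., and $f,j$ have versions that are fields. They are continuous on a closed interval $S_t$, and $f_t=0$ outside $S_t$. The interval may be unbounded, and its endpoints are any progressive processes.*
3. *$j_t=0$ a.e. on $\{f_t=0\}$, and $D=j/f$ satisfies (I).*

*Then there is exactly one mimicking solution, and it is a function of the observed data.*

*Suppose also that $D_t$ is continuous on $S_t$, and that its extension by constants on either side of $S_t$ is locally bounded. Then, with that extension, (2) almost surely has no other solution.*

*For survival outcomes, with $D\equiv0$ and $Y^{(t)}=Y$ after death, conditions 1–3 are needed only before death.*

*Proof.* Lemma 1(b) gives (M); after death, $F_{t,h}=F_{t,0}$ and $j=D=0$. Let $w_t$ and $q_t$ be the constant extensions of $f_t|_{S_t}$ and $j_t|_{S_t}$, and set both to zero after death. Theorem 3 gives the first claim. For the second, the conditions on $k$ in Theorem 2 hold before death as in case (a), and $k=0$ after death. ∎

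Conditions (L1)–(L3) imply all hypotheses of the corollary, with $S_t=[y_1,y_2]$. Progressive measurability follows from right continuity in $t$. So (L4) is unnecessary for almost sure uniqueness and for mimicking. When (L4) does hold, $D$ is Lipschitz and vanishes at $y_1$ and $y_2$, and Picard's theorem gives Lok's existence and uniqueness for every $\omega$.

Her survival theorem is covered in the same way, with $S_t=[t,y_2]$. Condition 1 holds because $F_{t,h}(y)$ is constant in $h$ for $h\ge y-t$. Her convention that $D_t(y)=0$ for $y<t$ does not change the solution. Indeed, by (3), the mimicking solution lies in $S_t$ for a.e. $t$ before death, so it solves her equation. Conversely, a solution of her equation with $\gamma_s<s<Y$ would be constant after time $s$ and could not end at $Y$. So each of her solutions also solves the extended equation.

Lok [12, Section 10] proposed two ways to weaken (L1).

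- The first was to let the support vary differentiably between jumps of $Z$, without growing at jumps. The corollary needs neither of these assumptions on $S_t$.
- The second was to bound quantile displacements by $Ch$, conditionally both on $\bar Z_t$ and on events $\{\bar Z_t\in B\}$. Read as a two-sided bound, the condition given $\bar Z_t$ already yields (I) and (M) for continuous laws when the derivative (1) exists, by Lemma 1(a). Theorem 1 then applies, and Theorems 2 and 3 remove the randomization under their hypotheses.

## 6. Proof of Theorem 4

### Part (a)

We use Peano's classical example. Take a trivial filtration and $U$ uniform on $(0,1)$, and put

$$Y^{(t)}=\operatorname{sgn}(t-U)\,|t-U|^{1/\beta},\qquad Y=Y^{(1)},\qquad D_t(y)=\beta^{-1}|y|^\alpha.$$

The path $t\mapsto Y^{(t)}$ is bounded and solves (2), so (I) and (M) hold. Its distribution functions are uniformly β-Hölder. The path $\max(Y^{(t)},0)$ is a second solution, and it is a function of $Y$. It vanishes at time $0$, whereas $Y^{(0)}<0$.

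### Part (b)

We construct an odd field $D$ and a nonnegative solution that reaches $0$ with positive probability, although its conditional laws remain regular. Reflecting the path before its first zero gives the second family.

Put $p=1/(1-\alpha)$. Since $(1-\alpha)/\beta>1$, we can choose an integer $M\ge2$ with

$$M^{(1-\alpha)/\beta}\ge M+2.\tag{9}$$

Set $N=M+1$. Constants $C$ below depend only on $\alpha$, $\beta$ and $M$.

**Step 1: an elementary motion.** For $e\in\{0,\dots,M-1\}$ and $r,u\in[0,1]$, let

$$\lambda(r)=(1-r)^p,\qquad G_e(r,u)=(1-\lambda)u+\lambda\,\frac{u+e}{M}.$$

The map $G_e(r,\cdot)$ is affine, with slope in $[1/M,1]$. Its image is $[\lambda e/M,\ 1-\lambda(M-1-e)/M]$.

For $r<1$, define $v_e(r,\cdot)$ on this image by $v_e(r,G_e(r,u))=\partial_rG_e(r,u)$. Set $v_e=0$ outside $(0,1)$, and interpolate linearly on the two remaining gaps. These definitions agree when a gap is empty. The slope of $v_e$ is $\dot\lambda/\lambda$ on a nonempty gap, and at most $M|\dot\lambda|$ in absolute value on the image. Hence

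$$|v_e|\le C(1-r)^{p-1},\qquad\operatorname{Lip}v_e(r,\cdot)\le C(1-r)^{-1}.\tag{10}$$

In the coordinate $y=u^{1/\beta}$ this velocity becomes

$$V_e(r,y)=\beta^{-1}y^{1-\beta}v_e(r,y^\beta),\qquad y\ge0.$$

Extend $V_e$ to an odd function of $y$. For $y>0$ we have $\partial_yV_e=\frac{1-\beta}{\beta}\,v_e/u+\partial_uv_e$ almost everywhere. Since $v_e(r,0)=0$, the bounds (10) also hold for $V_e$. Interpolating between them bounds the Hölder seminorm:

$$[V_e(r,\cdot)]_\alpha\le C(1-r)^{(p-1)(1-\alpha)-\alpha}=C.\tag{11}$$

**Step 2: the observed data and the field.** We index time intervals by finite words $\nu$ over $\{1,\dots,N\}$. Put $B_\emptyset=[0,1]$. Divide $B_\nu$ into $N$ equal parts. Divide the $i$th part into a closed interval $B_{\nu i}$ followed by an open interval $J_{\nu i}$, with lengths in the ratio $N:1$. For a word of length $k\ge1$,

$$|B_\nu|=(N+1)^{-k},\qquad|J_\nu|=h_k:=N^{-1}(N+1)^{-k}.$$

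The $J_\nu$ are disjoint and have total length $1$. Those with $|\nu|>n$ have total length $(N/(N+1))^n$.

Give the nonempty words independent labels $e_\nu$, uniform on $\{0,\dots,M-1\}$. Let $U$ be uniform on $[0,1)$ and independent of the labels. Define

$$Z_t=\int_0^t\sum_\nu e_\nu1_{J_\nu}(u)\,du,\qquad Y=U^{1/\beta}.$$

Up to null sets, the history of $Z$ is $\mathcal F_t=\sigma(e_\nu:\inf J_\nu<t)$.

Put $c_k=M^{-(k-1)}$ and $\ell_k=c_k^{1/\beta}$. For $|\nu|=k$ and $t=\inf J_\nu+rh_k\in J_\nu$, set

$$D_t(y)=\frac{\ell_k}{h_k}\,V_{e_\nu}(r,y/\ell_k).$$

At all other times set $D_t=0$. This is a field, odd in $y$ and supported in $[-1,1]$. By (9) and (11),

$$[D_t]_\alpha\le C\,\ell_k^{1-\alpha}/h_k\le C.$$

In particular, $D$ is bounded.

**Step 3: a solution with regular conditional laws.** Define a continuous path $U^n$ backward from $U^n_1=U$. It moves only on the finitely many intervals $J_\nu$ with $|\nu|\le n$. Suppose its value at the right endpoint of such an interval is $u$, and let $k=|\nu|$. If $u\ge c_k$, the path stays constant on $J_\nu$. If $u<c_k$, it equals $c_kG_{e_\nu}(r,u/c_k)$.

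Then $X^n=(U^n)^{1/\beta}$ solves (2) with $D$ set to zero on the intervals with $|\nu|>n$.

Passing backward through all of $J_\nu$ applies $u\mapsto(u+e_\nu c_k)/M$ on $[0,c_k)$ and the identity elsewhere. If the input is uniform and independent of $e_\nu$, the output is uniform. Therefore the value obtained after passing all intervals with $\inf J_\nu\ge t$ is uniform and independent of $\mathcal F_t$.

To obtain $U^n_t$ from that value, we apply at most one further map. It is $\mathcal F_t$-measurable, injective and piecewise affine, with slopes at least $1/M$. Hence, for $A\in\mathcal F_t$ and continuous $\varphi\ge0$,

$$E\big[1_A\,\varphi\big((X^n_t)^\beta\big)\big]\le M\,P(A)\int_0^1\varphi(u)\,du.\tag{12}$$

The paths $X^n$ are uniformly Lipschitz with values in $[0,1]$. Let $X$ be a stable subsequential limit, as in (4). The functional $\Phi_D$ of (7) is continuous in the path, and $\Phi_D(X^n)\le C(N/(N+1))^n$. So $X$ solves (2).

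Inequality (12) passes to the limit. Thus $X_t^\beta$ has a conditional density at most $M$ given $\mathcal F_t$. The conditional distribution function of $X_t$ is therefore β-Hölder with constant $M$. In particular, $X_0>0$ almost surely.

**Step 4: the solution reaches zero.** Call a word *good* if all its nonempty prefixes, including itself, have label $0$. We claim that if $\nu$ is good and $|\nu|=k\le n$, then

$$U^n_t<M^{-k}\quad\text{for all }t\in B_\nu.$$

This holds for the empty word. Suppose it holds for the parent of $\nu$. Then $U^n<c_k$ at the right endpoint of $J_\nu$. Since $e_\nu=0$, we get $U^n<M^{-k}$ at the left endpoint of $J_\nu$, which is the right endpoint of $B_\nu$. Inside $B_\nu$ only words longer than $k$ act, and their motions preserve $[0,M^{-k})$. The claim follows by induction.

The good words form a Galton–Watson tree with Binomial$(N,1/M)$ offspring. The mean is $N/M>1$, so the survival event $S\in\mathcal F_1$ has positive probability. On $S$ we have $\min_tX^n_t\le M^{-n/\beta}$ for every $n$. Applying (4) to $1_S\,(1\wedge\min_t|\gamma_t|)$ shows that $X$ has a zero almost surely on $S$.

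**Step 5: the two families.** Let $T$ be the first zero of $X$, with $T=0$ if there is none. Then $T>0$ almost surely on $S$. Define

$$Y_+^{(t)}=X_t,\qquad Y_-^{(t)}=\begin{cases}-X_t,&t<T,\\ X_t,&t\ge T.\end{cases}$$

Both paths end at $Y$. Both solve (2), because $D$ is odd. Their conditional laws have progressive versions: condition the whole path on all labels, and integrate out the labels with $\inf J_\nu\ge t$. Condition (I) holds since $D$ is bounded. Each family is its own mimicking solution, so both satisfy (M).

The conditional law of $Y_-^{(t)}$ is dominated by the sum of those of $X_t$ and $-X_t$. Its distribution function is therefore β-Hölder with constant $2M$. Finally,

$$P(Y_+^{(0)}<0)=0<P(S)\le P(Y_-^{(0)}<0).\qquad∎$$

**Remark.** The example does not depend on replacing (1) by (M). For $t\in J_\nu$ and small $h$, the field on $[t,t+h]$ is $\mathcal F_t$-measurable and Lipschitz in $y$. So $Y_\pm^{(t+h)}$ is the image of $Y_\pm^{(t)}$ under an increasing $\mathcal F_t$-measurable flow map, which agrees $\mu_t$-a.e. with the quantile–quantile map. Hence, for almost every $t$, both families satisfy Lok's original definition (1) $\mu_t$-a.e., with the same $D$.
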